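\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The sharp entropy bound for branching diffusions\\ and the volume produced by inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number $V$ of particles absorbed at the boundary for a
branching diffusion whose motion is reversible with respect to
$e^{S}dx$. In the stochastic theory of inflation, $V$ is the final
volume of the universe and $S$ is the de Sitter entropy. Dubovsky,
Senatore and Villadoro conjectured that $V$, when finite, cannot
exceed $e^{S/2}$. We show that this is false at the transition to
eternal inflation, and that the optimal universal bound is
$e^{2S/3}$. We also prove the bound with exponent $1/2$, for general
potentials and any number of fields, outside an exponentially small
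set of values of the branching intensity.
\end{abstract}

\section{Introduction}

Let particles perform independent diffusions in a bounded domain
$D\subset\mathbb{R}^d$, with the generator
\[
L=\Delta+\nabla S\cdot\nabla .
\]
A particle located at $x$ splits in two at rate $\beta b(x)$, where
$b$ is a positive function and $\beta>0$ is a parameter. A particle
that reaches the part $\Gamma$ of the boundary stops there and no
longer splits. The rest of the boundary is reflecting. The process
starts with one particle. If there are finitely many splittings, we
denote by $V$ the final number of particles on $\Gamma$. Otherwise we
put $V=\infty$. How large can $V$ be without being infinite?

The question comes from cosmology. In the stochastic description of
slow-roll inflation (\cite{Wi}, \cite{CDNSZ}, \cite{DSV1}), a particle
is a region of Hubble size and its position is the value $\phi$ of the
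inflaton fields. Inflation ends on $\Gamma$, the number $V$ is the
volume that has been produced, and $\{V=\infty\}$ is the event of
eternal inflation. If $\mathcal{U}$ is the inflaton potential in
reduced Planck units, then, after a time change that does not affect
$V$,
\begin{equation}\label{phys}
S=24\pi^2/\mathcal{U},\qquad b=3S,\qquad \beta=1 ,
\end{equation}
and $S$ is the de Sitter entropy. Other values of $\beta$ correspond
to stretching the potential along the field directions by the factor
$\sqrt\beta$.

Arkani-Hamed, Dubovsky, Nicolis, Trincherini and Villadoro
\cite{ADNTV} found that the entropy limits the duration of classical
non-eternal inflation. Dubovsky, Senatore and Villadoro \cite{DSV1}
analyzed the distribution of $V$ for one field and constant
coefficients. They formulated the following bound, in both the eternal
and the non-eternal regimes: the probability of a finite volume larger
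than $e^{S_\Gamma/2}$ is at most exponentially small in $S_\Gamma$.
Here and below $S_\Sigma=\sup_\Sigma S$. In \cite{DSV2} they argued
that the factor $1/2$ is universal, and conjectured that the volume
produced on each part $\Sigma$ of $\Gamma$ is bounded in the same way
by $e^{S_\Sigma/2}$. They checked this in two examples with constant
slope, and left open the general case with several fields and the
cumulative effect of slowly varying coefficients. Lewandowski and Perko
\cite{LP} then computed the mean volume for one field with slowly
varying coefficients in the WKB approximation, and found it consistent
with the bound. A weak form of the conjecture is that, for slow-roll
potentials and each $\varepsilon>0$,
\begin{equation}\label{conj}
\mathrm{P}_x\big(e^{(1/2+\varepsilon)S_\Gamma}\le V<\infty\big)\to0
\quad\text{as } S_\Gamma\to\infty .
\end{equation}

We will see that (\ref{conj}) is false and that the correct exponent
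is $2/3$. Let $\Lambda$ be a bound on the coefficients, as in
(\ref{coef}) below, and let $1/2\le\beta\le2$. For slow-roll potentials
$\Lambda$ is polynomial in the entropy and in the range of the fields.
In every dimension, and whether or not the process can survive,
\[
\mathrm{P}_x\big(Ke^{\frac23(S_\Gamma-S(x))}\le V<\infty\big)\le
C\Lambda^{1+d/3}K^{-1/2},\qquad K>0 .
\]
The corresponding bound holds for all parts of $\Gamma$ at once
(Theorem~\ref{t1}).

The conjecture, including its version for parts of $\Gamma$, is
nevertheless true for most values of $\beta$. If
$\Lambda=e^{o(S_\Gamma)}$, then the probability in (\ref{conj}) is
doubly exponentially small for all $\beta$ outside a set of measure
$e^{-\varepsilon S_\Gamma/4+o(S_\Gamma)}$ (Theorem~\ref{t2}).

The exceptional set cannot be removed. For one field with slowly
varying coefficients we find the exact exponential order of $V$ at and
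just below the critical value of $\beta$, when the process starts
uphill from the place where criticality is reached
(Theorem~\ref{t3}). It follows that for each $\theta<2/3$ there are
smooth monotone potentials, with slow-roll parameters tending to zero,
for which $V$ is finite almost surely and
\[
\mathrm{P}_x\big(V\ge e^{\theta S_\Gamma}\big)\to1
\]
(Theorem~\ref{t4}). Informally, the population first grows to about
$n=e^{S_\Gamma/3}$ particles. It then passes through a short stretch
that acts as a critical branching process, and $n$ ancestors of such a
process have about $n^2$ descendants. This effect is absent when the
coefficients are constant, and the WKB formula for the mean does not
detect it.

The proofs use the semilinear equation for the Laplace transform of
$V$ (Section~\ref{seq}), since the moments of $V$ are of little use
near criticality. In \cite{DSV1}, \cite{DSV2}, \cite{LP} this equation
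has the nonlinearity $f\ln f$, obtained by formally allowing a
non-integer number of offspring, while binary splitting gives $f^2-f$.
The estimates on the Laplace transform in Sections~\ref{sgen}
and~\ref{scrit} are proved for both nonlinearities. Thus neither the
failure of the exponent $1/2$ nor the optimality of $2/3$ depends on
this choice. All our statements concern the stochastic model in which
the bound was formulated. For possible violations of entropy bounds by
effects outside this model, see \cite{ADNTV}, \cite{CGP}.

There are also related results in the probabilistic literature. For
homogeneous motion on a half-line, the tails of the total progeny and
of the number of absorbed particles were found in \cite{AB},
\cite{AHZ}, \cite{Ma}. The extinction criterion in a bounded domain is
classical (see \cite{Wa}), and the critical process in a fixed domain
is described in \cite{Po}. In these works the coefficients are fixed.
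Here we need estimates that remain uniform when the invariant density
varies across $D$ by an exponentially large factor.

\section{Equation on the Laplace transform}\label{seq}

We assume that $D$ is connected and has a smooth boundary, that
$\Gamma$ is a non-empty union of components of $\partial D$, and we put
$\Gamma'=\partial D\setminus\Gamma$. The outward normal derivative is
denoted by $\partial_n$. The functions $S$ and $b$ are smooth on
$\overline D$ and, for some $\Lambda\ge2$,
\begin{equation}\label{coef}
S\ge0,\qquad |\nabla S|\le\Lambda,\qquad |\Delta S|\le\Lambda^2,\qquad
1\le b\le\Lambda^2 .
\end{equation}
No relation between $b$ and $S$ is assumed. Except in
Section~\ref{scrit}, the positive constants $C$ and $c$ depend only on
$D$.

Let $d\mu=e^Sdx$, let $\|\cdot\|_p$ be the norm in $L^p(D,\mu)$, and
let $\mathcal{H}$ be the space of functions in $H^1(D)$ that vanish on
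$\Gamma$. For a bounded function $q$ we write
\[
Q_q(\varphi)=\int_D(|\nabla\varphi|^2-q\varphi^2)\,d\mu .
\]
Suppose that $v\in C^2(\overline D)$, $v\le0$ on $\Gamma$ and
$\partial_nv\le0$ on $\Gamma'$. Then $v_+=\max(v,0)\in\mathcal{H}$, and
the Green formula gives
\begin{equation}\label{green}
Q_q(v_+)\le-\int_Dv_+(Lv+qv)\,d\mu .
\end{equation}
We recall the Allegretto--Piepenbrink inequality.

\begin{lemma}\label{ap}
Let $y\in C^2(\overline D)$ be positive in $D$, with $\partial_ny=0$ on
$\Gamma'$ and $Ly+qy\le0$. Then $Q_q\ge0$ on $\mathcal{H}$.
\end{lemma}
\proof It is enough to consider smooth $\varphi\in\mathcal{H}$. For
$\varepsilon>0$,
\[
\int_D\frac{qy\varphi^2}{y+\varepsilon}\,d\mu\le
\int_D\nabla y\cdot\nabla\frac{\varphi^2}{y+\varepsilon}\,d\mu\le
\int_D|\nabla\varphi|^2d\mu ,
\]
and we let $\varepsilon\downarrow0$. \qed

\medskip
Let $\psi:[0,1]\to[0,1]$ be a H\"older continuous function such that
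\begin{equation}\label{psi}
\psi(1)=1,\qquad \psi(u)\le u,\qquad
\psi(u_2)-\psi(u_1)\ge(u_2-u_1)/2\quad\text{for }u_2\ge u_1 .
\end{equation}
For a smooth positive function $g$ on $\Gamma$, consider the problem
\begin{equation}\label{main}
Lu+\beta b\,u(1-\psi(u))=0,\qquad u|_\Gamma=1-e^{-g},\qquad
\partial_nu|_{\Gamma'}=0 .
\end{equation}
If $\psi(u)=u$, then $f=1-u$ satisfies $Lf+\beta b(f^2-f)=0$. The
function $\psi(u)=\sum_{k\ge1}u^k/(k(k+1))$ also satisfies
(\ref{psi}), and it gives $Lf+\beta bf\ln f=0$. With the coefficients
(\ref{phys}), the latter is equation (2.10) of \cite{LP}.

By a subsolution we mean a function $v\in C^2(\overline D)$ with values
in $[0,1]$ such that $Lv+\beta bv(1-\psi(v))\ge0$ and $\partial_nv=0$ on
$\Gamma'$. The next lemma is standard (compare \cite{BO}).

\begin{lemma}\label{comp}
Problem (\ref{main}) has a unique solution $u_g\in C^2(\overline D)$
with values in $[0,1]$. It is positive on $\overline D$ and
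non-decreasing in $g$ and in $\beta$. If a subsolution $v$ satisfies
$v\le u_g$ on $\Gamma$, then $v\le u_g$ in $D$.
\end{lemma}
\proof Extend $u(1-\psi(u))$ by zero outside $[0,1]$. The resulting
function is bounded, non-negative and H\"older continuous, so the
Schauder fixed point theorem provides a classical solution $u$. By the
maximum principle, $\min_\Gamma u\le u\le1$. Let
$q=\beta b(1-\psi(u))$. Then $Q_q\ge0$ by Lemma~\ref{ap}, and
\[
(L+q)(v-u)\ge\beta bv(\psi(v)-\psi(u)).
\]
By (\ref{green}), $\int_Dbv(\psi(v)-\psi(u))(v-u)_+d\mu\le0$, and
therefore $v\le u$. This implies uniqueness and monotonicity. \qed

\medskip
Let $g$ be a constant that decreases to zero. By elliptic estimates,
$u_g$ converges in $C^2(\overline D)$ to a solution $U=U_\beta$ of
(\ref{main}) that vanishes on $\Gamma$. It is non-decreasing in $\beta$
and lies above every subsolution that vanishes on $\Gamma$. Applying
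Lemma~\ref{ap} to $u_g$ and passing to the limit, we get
\begin{equation}\label{stab}
Q_q\ge0\ \text{ on }\mathcal{H}\qquad\text{for }q=\beta b(1-\psi(U)).
\end{equation}

Define
\[
\beta_{\rm cr}=\min_{\varphi\in\mathcal{H},\ \varphi\neq0}
\int_D|\nabla\varphi|^2d\mu\Big/\int_Db\varphi^2d\mu ,
\]
and let $h$ be a minimizer that is positive in $D$. Thus
$Lh+\beta_{\rm cr}bh=0$, $h|_\Gamma=0$ and $\partial_nh|_{\Gamma'}=0$.
Multiplying the equation for $U$ by $U$ and integrating, we see that
$U\equiv0$ for $\beta\le\beta_{\rm cr}$. For $\beta>\beta_{\rm cr}$ we
have
\begin{equation}\label{lowU}
U_\beta\ge(1-\beta_{\rm cr}/\beta)\,h/\max h ,
\end{equation}
since the right hand side is a subsolution.

Now let $\psi(u)=u$. We relate (\ref{main}) to the particle system by
McKean's argument \cite{Mc}. Let $f\in C^2(\overline D)$, $f\ge0$,
$\partial_nf|_{\Gamma'}=0$, and let $\Pi_t$ be the product of the values
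of $f$ at all the particles present at time $t$, including the stopped
ones. By the It\^o formula, $\Pi_t$ is a local martingale if
$Lf+\beta b(f^2-f)=0$, and a local supermartingale if
$Lf+\beta b(f^2-f)\le0$. For $f=1-u_g$ we have $\max f<1$, so $\Pi_t$ is
bounded and tends to zero on $\{V=\infty\}$. On $\{V<\infty\}$, let
$y_1,\dots,y_V\in\Gamma$ be the final positions of the particles. We
obtain
\begin{equation}\label{rep}
1-u_g(x)=\mathrm{E}_x\Big(\exp\Big(-\sum_ig(y_i)\Big);\,V<\infty\Big),
\qquad U(x)=\mathrm{P}_x(V=\infty).
\end{equation}
In particular, $V<\infty$ almost surely when $\beta\le\beta_{\rm cr}$.

The upper bounds will be stated for the weighted sums
\[
W_\theta=\sum_{i=1}^Ve^{-\theta S(y_i)} .
\]
If $V(\Sigma)$ is the number of the points $y_i$ in a non-empty set
$\Sigma\subseteq\Gamma$, then
\begin{equation}\label{parts}
V(\Sigma)\le e^{\theta S_\Sigma}W_\theta .
\end{equation}
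Thus one bound on $W_\theta$ controls all the parts of $\Gamma$.

\section{Estimates for the linear operator}\label{slin}

The two lemmas of this section are versions of classical elliptic
estimates in which we keep track of $\Lambda$. Their proofs are given
in the Appendix. Let $D_x=\{y\in D:|y-x|<1/\Lambda\}$. By (\ref{coef}),
$|S-S(x)|\le C$ on $D_x$.

\begin{lemma}\label{loc}
Let $v\in C^2(\overline D)$, $v\le0$ on $\Gamma$ and $\partial_nv\le0$
on $\Gamma'$. Suppose that $Lv\ge-2\Lambda^2v-f$ on the set $\{v>0\}$,
where $f\ge0$ is bounded. Then, for $p=2,3$ and $x\in\overline D$,
\[
v(x)\le C\Big(\Lambda^d\int_{D_x}v_+^p\,dy\Big)^{1/p}
+C\Lambda^{-2}\sup_{D_x}f .
\]
The first term on the right hand side does not exceed
$C\Lambda^{d/p}e^{-S(x)/p}\|v_+\|_p$.
\end{lemma}

\begin{lemma}\label{logh}
If $\beta_{\rm cr}\le2$, then $\int_D\ln(\max h/h)\,dx\le C\Lambda$.
\end{lemma}

We also need a modification of $e^{-\theta S}$, $0\le\theta\le1$, whose
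normal derivative is non-negative. Fix a smooth function $\zeta\ge0$ on
$\overline D$ such that $\zeta=0$ and $\partial_n\zeta=-1$ on
$\partial D$, and put $G_\theta=\exp(-\theta S+e^{-\Lambda\zeta})$. By
(\ref{coef}),
\begin{equation}\label{G}
e^{-\theta S}\le G_\theta\le3e^{-\theta S},\qquad
\partial_nG_\theta\ge0,\qquad |LG_\theta|\le C\Lambda^2G_\theta .
\end{equation}
In particular, $\|G_{2/3}\|_{3/2}\le C$ and $\|G_{1/2}\|_2\le C$.

\section{The general case}\label{sgen}

In this section $\beta\in[1/2,2]$ is arbitrary. The form in
(\ref{stab}) may be degenerate, so it gives no control in $L^2(\mu)$.
The nonlinear term, however, always gives control in $L^3(\mu)$. The
dual space is $L^{3/2}(\mu)$, which is the origin of the exponent
$2/3$.

\begin{lemma}\label{cubic}
Let $\psi$ satisfy (\ref{psi}), let $\lambda>0$ and
$g=\lambda e^{-2S/3}$. Then
\[
0\le u_g(x)-U(x)\le C\Lambda^{1+d/3}\lambda^{1/2}e^{-S(x)/3},\qquad
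x\in D .
\]
\end{lemma}
\proof Let $w=u_g-U\ge0$ and $q=\beta b(1-\psi(U))$, so that
$0\le q\le2\Lambda^2$. Subtracting the equations for $u_g$ and $U$ and
using (\ref{psi}), we obtain
\[
Lw+qw=\beta b\,u_g(\psi(u_g)-\psi(U))\ge w^2/4 .
\]
Put $v=w-\lambda G_{2/3}$. Since $w\le g$ on $\Gamma$, it follows from
(\ref{G}) that $v\le0$ on $\Gamma$, $\partial_nv\le0$ on $\Gamma'$, and
\begin{equation}\label{veq}
Lv+qv\ge w^2/4-C\Lambda^2\lambda G_{2/3}.
\end{equation}
By (\ref{green}) and (\ref{stab}), $\int_Dv_+(Lv+qv)d\mu\le0$. As
$w\ge v_+$, the H\"older inequality gives
\[
\|v_+\|_3^3\le C\Lambda^2\lambda\int_Dv_+G_{2/3}\,d\mu\le
C\Lambda^2\lambda\|v_+\|_3 .
\]
Hence $\|v_+\|_3\le C\Lambda\lambda^{1/2}$. By (\ref{veq}),
Lemma~\ref{loc} applies with $p=3$ and $f=C\Lambda^2\lambda G_{2/3}$.
With $t=\lambda^{1/2}e^{-S(x)/3}$, it yields
\[
w(x)\le C\Lambda^{1+d/3}t+Ct^2 .
\]
This proves the lemma if $t\le1$. If $t>1$, we use $w\le1$. \qed

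\begin{theorem}\label{t1}
For all $\beta\in[1/2,2]$, $x\in D$ and $K>0$,
\[
\mathrm{P}_x\big(V<\infty,\ W_{2/3}\ge Ke^{-2S(x)/3}\big)\le
C\Lambda^{1+d/3}K^{-1/2}.
\]
Consequently, outside an event of probability at most
$C\Lambda^{1+d/3}K^{-1/2}$, either $V=\infty$ or
$V(\Sigma)<Ke^{\frac23(S_\Sigma-S(x))}$ for all non-empty
$\Sigma\subseteq\Gamma$.
\end{theorem}
\proof Apply Lemma~\ref{cubic} with $\psi(u)=u$ and
$\lambda=e^{2S(x)/3}/K$. By (\ref{rep}),
\[
u_g(x)-U(x)=\mathrm{E}_x(1-e^{-\lambda W_{2/3}};V<\infty)\ge
(1-e^{-1})\,\mathrm{P}_x(V<\infty,\ \lambda W_{2/3}\ge1).
\]
The second statement follows from (\ref{parts}). \qed

\section{The generic case}\label{styp}

In this section $\psi(u)=u$. The linearization of (\ref{main}) at
$U_\beta$ is $L+q_\beta$, where $q_\beta=\beta b(1-2U_\beta)$. We write
$Q^\beta$ for $Q_{q_\beta}$. It is not enough to stay away from
$\beta_{\rm cr}$ in order to bound $Q^\beta$ from below, because
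different parts of $D$ may become critical at different values of
$\beta$. We will show that such values occupy a small set. As in
Struwe's monotonicity trick \cite{St}, the reason is that a monotone
function of $\beta$, here $\ln U_\beta(x)$, cannot grow quickly for many
values of $\beta$. Lebesgue measure is denoted by $|\cdot|$.

\begin{lemma}\label{gap}
For each $\delta\in(0,1/2)$ there is a set $\mathcal{E}_\delta$,
disjoint from $(0,\beta_{\rm cr}-\delta]$, such that
$|\mathcal{E}_\delta|\le C\Lambda^{2d+3}\delta\ln(1/\delta)$ and
\[
Q^\beta(\varphi)\ge\frac{\delta}{10}\|\varphi\|_2^2,\qquad
\varphi\in\mathcal{H},\quad\beta\in[1/2,2]\setminus\mathcal{E}_\delta .
\]
\end{lemma}
\proof If $\beta\le\beta_{\rm cr}-\delta$, then $U_\beta\equiv0$ and the
inequality follows from the definition of $\beta_{\rm cr}$. We include
the interval $(\beta_{\rm cr}-\delta,\beta_{\rm cr}+2\delta)$ in
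$\mathcal{E}_\delta$, and we may assume that
$\beta_{\rm cr}+2\delta\le2$. For $\beta\ge\beta_{\rm cr}+2\delta$, let
\[
Z_\beta=\{x\in D:U_\beta(x)>2U_{\beta-\delta}(x)\}.
\]

Fix such a $\beta$ in $[1/2,2]$ and write $U=U_\beta$,
$\widetilde U=U_{\beta-\delta}$. Then $0<\widetilde U\le U\le1$ in $D$,
and
\[
(L+q_\beta)U=-\beta bU^2,\qquad
(L+q_\beta)(U-\widetilde U)=-\beta b(U-\widetilde U)^2
-\delta b\widetilde U(1-\widetilde U).
\]
Therefore the positive function $y=U-\widetilde U+\delta U$ satisfies
\[
(L+q_\beta)y\le-\delta\big(\widetilde U(1-\widetilde U)+U^2/2\big)\le
-\delta\widetilde U/2 .
\]
Outside $Z_\beta$ we have $y\le2\widetilde U$. Lemma~\ref{ap} with
$q=q_\beta+\frac\delta4\mathbf{1}_{D\setminus Z_\beta}$ now gives
\begin{equation}\label{offZ}
Q^\beta(\varphi)\ge\frac\delta4\int_{D\setminus Z_\beta}\varphi^2d\mu .
\end{equation}
To estimate the integral over $Z_\beta$, we apply the H\"older
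inequality and the embedding $H^1(D)\subset L^{2+2/d}(D)$ to
$e^{S/2}\varphi$. Since $|\nabla S|\le\Lambda$ and
$q_\beta\le2\Lambda^2$,
\[
\int_{Z_\beta}\varphi^2d\mu\le
C|Z_\beta|^{\frac1{d+1}}\|e^{S/2}\varphi\|^2_{H^1(D)}\le
C|Z_\beta|^{\frac1{d+1}}\big(Q^\beta(\varphi)+\Lambda^2\|\varphi\|_2^2\big).
\]
If $|Z_\beta|\le c\Lambda^{-2d-2}$ with a small enough $c$, the right
hand side is at most $Q^\beta(\varphi)+\|\varphi\|_2^2/2$. Together with
(\ref{offZ}), this gives
$\|\varphi\|_2^2/2\le(1+4/\delta)Q^\beta(\varphi)$, which implies the
desired inequality.

It remains to estimate the measure of the set of $\beta$ with
$|Z_\beta|>c\Lambda^{-2d-2}$, which we add to $\mathcal{E}_\delta$. The
function $\ln U_\beta(x)$ is non-positive and non-decreasing in
$\beta$. Hence
\[
\ln2\int_{\beta_{\rm cr}+2\delta}^2|Z_\beta|\,d\beta\le
\int_D\int_{\beta_{\rm cr}+2\delta}^2(\ln U_\beta-\ln U_{\beta-\delta})
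\,d\beta\,dx\le\delta\int_D\ln\frac1{U_{\beta_{\rm cr}+\delta}}\,dx .
\]
By (\ref{lowU}) and Lemma~\ref{logh}, the right hand side does not
exceed $C\delta(\Lambda+\ln(1/\delta))$. The Chebyshev inequality
completes the proof. \qed

\begin{theorem}\label{t2}
Let $\delta\in(0,1/2)$, and let $\mathcal{E}_\delta$ be the set from
Lemma~\ref{gap}. For all $\beta\in[1/2,2]\setminus\mathcal{E}_\delta$,
$x\in D$ and $K>0$,
\[
\mathrm{P}_x(V<\infty,\ W_{1/2}\ge K)\le
2\exp(-c\,\delta^2\Lambda^{-d-6}K).
\]
\end{theorem}
\proof Let $G=G_{1/2}$. Since $Q^\beta$ is positive definite, the
problem
\[
(L+q_\beta)k=-G,\qquad k|_\Gamma=G,\qquad\partial_nk|_{\Gamma'}=0
\]
has a solution $k\in C^2(\overline D)$. Applying (\ref{green}) to $-k$,
we see that $k\ge0$. By (\ref{G}), the function $v=k-G$ satisfies
$(L+q_\beta)v\ge-C\Lambda^2G$, $v|_\Gamma=0$ and
$\partial_nv|_{\Gamma'}\le0$. Thus, by (\ref{green}),
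\[
\frac\delta{10}\|v_+\|_2^2\le Q^\beta(v_+)\le
C\Lambda^2\int_Dv_+G\,d\mu\le C\Lambda^2\|v_+\|_2 .
\]
Lemma~\ref{loc} with $p=2$ now shows that $k\le Me^{-S/2}$, where
$M=C\Lambda^{2+d/2}/\delta\ge1$.

Put $\lambda=(2\Lambda^2M^2)^{-1}$ and $f=1-U_\beta+\lambda k$. Since
$S\ge0$, we have $0\le f\le2$ and
\[
Lf+\beta b(f^2-f)=-\lambda G+\beta b\lambda^2k^2\le
-\lambda e^{-S/2}+\lambda e^{-S}\le0 .
\]
Therefore the product $\Pi_t$ constructed from $f$ is a non-negative
supermartingale. On $\Gamma$ we have
$f\ge1+\lambda e^{-S/2}\ge\exp(\lambda e^{-S/2}/2)$. By the Fatou lemma,
\[
\mathrm{E}_x(e^{\lambda W_{1/2}/2};V<\infty)\le f(x)\le2 ,
\]
and the theorem follows from the Chebyshev inequality. \qed

\medskip\noindent
{\bf Remark.} Suppose that $\Lambda=e^{o(S_\Gamma)}$, and take
$K=e^{\varepsilon S_\Gamma}$, $\delta=e^{-\varepsilon S_\Gamma/4}$. By
(\ref{parts}), the probability in (\ref{conj}) is at most
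$\exp(-e^{\varepsilon S_\Gamma/2+o(S_\Gamma)})$ for $\beta$ outside a
set of measure $e^{-\varepsilon S_\Gamma/4+o(S_\Gamma)}$. This is the
doubly exponential decay found in \cite{DSV1} for constant
coefficients.

\section{The critical case}\label{scrit}

In this section $D=(0,\ell)$, $\Gamma=\{\ell\}$, $\Gamma'=\{0\}$, and
\[
S=Ns(x),\qquad b=N^2b_0(x),\qquad N\to\infty .
\]
Here $s$ and $b_0$ are fixed smooth functions on $[0,\ell]$, and $s$,
$s'$, $b_0$ are positive. For large $N$, (\ref{coef}) holds with
$\Lambda=CN$. Constants may now depend on $s$, $b_0$ and the points
under consideration, but not on $N$. We assume that the function
\[
\Omega=(s')^2/(4b_0)
\]
has minimum $1$, attained at a single point $x_*\in(0,\ell)$. When
$b_0=3s$, this is the parameter $\Omega$ of \cite{CDNSZ}, \cite{DSV1}.
Let
\[
\gamma=\frac12\big(1-\sqrt{1-1/\Omega}\big),\qquad
a=\sqrt{(s')^2/4-b_0}=\Big(\frac12-\gamma\Big)s',\qquad
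I(x)=\Big|\int_{x_*}^xa(y)\,dy\Big| .
\]
For $x\in(0,x_*)$ we define, with $ds=s'(y)dy$,
\begin{equation}\label{AB}
A(x)=\int_x^\ell\gamma\,ds,\qquad
B(x)=\min_{x\le y\le x_*}\Big(\int_x^y\gamma\,ds+
\int_y^{x_*}(1-2\gamma)\,ds\Big).
\end{equation}
These functions are continuous and can be written as
\begin{equation}\label{AB2}
\begin{aligned}
A(x)&=\tfrac12(s(\ell)-s(x))-I(x)-I(\ell),\\
B(x)&=\min_{x\le y\le x_*}\big(\tfrac12(s(y)-s(x))-I(x)+3I(y)\big)\le2I(x).
\end{aligned}
\end{equation}

We start with the WKB asymptotics of the principal eigenfunction. Let
$\Phi=e^{Ns/2}h$, and normalize $h$ by the condition $\Phi(x_*)=1$. Put
$F=e^{Ns(\ell)}|h'(\ell)|$.

\begin{lemma}\label{wkb}
We have $\beta_{\rm cr}\to1$ as $N\to\infty$. For each $x\in(0,x_*)$ the
following statements hold.

(a) $\Phi(x)=e^{-NI(x)+o(N)}$ and $|h'(x)|\le CNh(x)$.

(b) $\Phi(t)\le e^{o(N)}\Phi(y)$, uniformly for $x\le t\le y\le x_*$
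and for $x_*\le y\le t<\ell$.

(c) $\displaystyle Fh(x)=e^{NA(x)+o(N)}$,
$\displaystyle\int_x^\ell\Phi^2dy=e^{o(N)}$,
$\displaystyle\int_x^\ell\Phi^2h\,dy=h(x)e^{-NB(x)+o(N)}$.
\end{lemma}
\proof For $\varphi=e^{-Ns/2}\chi\in\mathcal{H}$, integration by parts
gives
\[
\int_0^\ell(\varphi')^2d\mu=\int_0^\ell\Big((\chi')^2+
\Big(N^2\Omega b_0+\frac N2s''\Big)\chi^2\Big)dy+\frac N2s'(0)\chi(0)^2 .
\]
Hence $\beta_{\rm cr}\ge1-C/N$. Taking a fixed $\chi$ supported in a
small neighborhood of $x_*$, we get $\limsup\beta_{\rm cr}\le1$. It
follows that
\[
\Phi''=N^2P_N\Phi,\qquad
P_N=\frac{(s')^2}4+\frac{s''}{2N}-\beta_{\rm cr}b_0\to a^2
\quad\text{uniformly on }[0,\ell].
\]
The function $R=\Phi'/(N\Phi)$ is finite on $[0,\ell)$ and satisfies
\[
R'=N(P_N-R^2),\qquad R(0)=s'(0)/2>0,\qquad
\lim_{y\uparrow\ell}R(y)=-\infty .
\]
Let us show that
\begin{equation}\label{ric}
R(y)\to a(y)\,{\rm sign}(x_*-y)\quad\text{uniformly on compact subsets
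of }(0,\ell).
\end{equation}

Suppose that $P_N\le m^2$ on $[y-\eta,y+\eta]\subset(0,\ell)$, where
$m\ge0$. On this interval $(R-m)'\le-N(R-m)^2$ wherever $R>m$. If
$R(y)>m$, then $R>m$ on $[y-\eta,y]$, and integration gives
$R(y)-m\le1/(N\eta)$. The same argument on $[y,y+\eta]$ bounds $R(y)$
from below, so that $|R(y)|\le m+1/(N\eta)$. Thus $|R|\le a+o(1)$
uniformly on compact subsets of $(0,\ell)$.

For fixed $\eta>0$ and large $N$, we have $P_N>0$ outside
$(x_*-\eta,x_*+\eta)$. In that region $R$ can cross zero only upwards.
In view of its behavior at the end points, $R>0$ on $[0,x_*-\eta]$ and
$R<0$ on $[x_*+\eta,\ell)$. If $P_N\ge m^2$ on an interval
$[y-\eta',y]\subset[0,x_*-\eta]$, then comparison with the equation
$R'=N(m^2-R^2)$ gives $R(y)\ge m\tanh(mN\eta')$. In the same way,
$R(y)\le-m\tanh(mN\eta')$ if $P_N\ge m^2$ on
$[y,y+\eta']\subset[x_*+\eta,\ell)$. Since $a$ is continuous and
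$a(x_*)=0$, these estimates prove (\ref{ric}).

Integrating (\ref{ric}), we get $\Phi=e^{-NI+o(N)}$ uniformly on compact
subsets of $(0,\ell)$. Since $h'/h=N(R-s'/2)$, statement (a) follows.
Statement (b) holds because $R\ge-o(1)$ on $[x,x_*]$ and $R\le o(1)$ on
$[x_*,\ell)$. For a small fixed $\eta$ we have $0\le P_N\le C^2$ on
$[\ell-\eta,\ell]$, and $\Phi(\ell)=0$. Therefore
\[
\eta|\Phi'(\ell)|\le\Phi(\ell-\eta)\le|\Phi'(\ell)|\sinh(CN\eta)/(CN).
\]
As $\eta$ is arbitrary, $|\Phi'(\ell)|=e^{-NI(\ell)+o(N)}$. Together with
(\ref{AB2}), this gives the first formula in (c). The integrands in the
other two formulas are $\Phi^2$ and $\Phi^3e^{-Ns/2}$. By (b), on
$[x_*,\ell]$ they do not exceed their values at $x_*$ multiplied by
$e^{o(N)}$. On $[x,x_*]$ we use the asymptotics of $\Phi$, the Laplace
method and (\ref{AB2}). \qed

\medskip
From now on we assume that
\begin{equation}\label{tune}
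\beta=\beta_{\rm cr}-\delta_N,\qquad\delta_N\ge0,\qquad
\frac1N\ln\frac1{\delta_N}\to\kappa\in(0,\infty].
\end{equation}
The critical case $\delta_N=0$ corresponds to $\kappa=\infty$. Let
\[
T(x)=A(x)+\min(\kappa,B(x)).
\]

\begin{lemma}\label{thr}
Let $\psi$ satisfy (\ref{psi}), let $x\in(0,x_*)$, and let $u$ be the
solution of (\ref{main}) with $g=e^{-N\tau}$, $\tau>0$. Then $u(x)\to0$
if $\tau>T(x)$, and $u(x)\to1$ if $\tau<T(x)$.
\end{lemma}
\proof Let $\lambda=u(\ell)=e^{-N\tau+o(N)}$. Since $(e^{Ns}u')'\le0$ and
$u'(0)=0$, the function $u$ is non-increasing. Put
\[
r=u/h,\qquad J=\Phi^2r'=e^{Ns}(u'h-uh'),\qquad
\omega=N^2b_0(\delta_N+\beta\psi(u)).
\]
The equations for $u$ and $h$ give
\begin{equation}\label{flux}
J'=\omega\Phi^2r,\qquad J(0)=0,\qquad J(\ell)=\lambda F .
\end{equation}
In particular, $0\le J\le\lambda F$ and $r$ is non-decreasing.

Integrate (\ref{flux}) over $[x,\ell]$, using $r\ge r(x)$ and
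$\psi(u)\ge rh/2$, and multiply the result by $h(x)$. By
Lemma~\ref{wkb}(c),
\[
\delta_Nu(x)+e^{-NB(x)}u(x)^2\le e^{N(A(x)-\tau)+o(N)} .
\]
Hence $u(x)\to0$ if $\tau>T(x)$.

Now let $\tau<T(x)$, and choose $x_1\in(x,x_*)$ such that
$\tau<T(x_1)$. We claim that
\begin{equation}\label{notsmall}
u(x_1)=e^{o(N)} .
\end{equation}
If not, there is $\varepsilon\in(0,\kappa)$ such that
$u(x_1)\le e^{-\varepsilon N}$ along a subsequence, to which we restrict
ourselves. Then $\omega\le e^{-\varepsilon N/2}$ on $[x_1,\ell]$ for
large $N$. Since $u'\le0$, Lemma~\ref{wkb}(a) gives
\begin{equation}\label{J1}
J(x_1)\le CN\Phi(x_1)^2r(x_1).
\end{equation}
For $y\in[x_1,x_*]$, by (\ref{flux}), (\ref{J1}) and
Lemma~\ref{wkb}(b),
\[
r'(y)=\frac{J(x_1)}{\Phi(y)^2}+
\int_{x_1}^y\omega(t)r(t)\frac{\Phi(t)^2}{\Phi(y)^2}\,dt\le
e^{o(N)}r(x_1)+e^{-\varepsilon N/2+o(N)}r(x_*).
\]
Integrating in $y$, we conclude that $r(x_*)\le e^{o(N)}r(x_1)$.

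We now estimate the right hand side of the identity
\[
\lambda F=J(x_1)+\int_{x_1}^\ell\omega\Phi^2r\,dy .
\]
At the points where $r(y)>2r(x_*)$ we have $y>x_*$ and, by
Lemma~\ref{wkb}(b),
\[
\Phi(y)^2r(y)\le2\Phi(y)^2(r(y)-r(x_*))\le
2\lambda F\int_{x_*}^y\frac{\Phi(y)^2}{\Phi(t)^2}\,dt\le e^{o(N)}\lambda F .
\]
Since $\omega$ is exponentially small, these points contribute at most
$\lambda F/2$ to the integral. At the remaining points
$r\le e^{o(N)}r(x_1)$ and $\omega\le CN^2(\delta_N+rh)$. Therefore
\[
\lambda F\le e^{o(N)}\Big(\Phi(x_1)^2r(x_1)+
\delta_Nr(x_1)\int_{x_1}^\ell\Phi^2dy+
r(x_1)^2\int_{x_1}^\ell\Phi^2h\,dy\Big).
\]
Multiply by $h(x_1)$ and recall that $r(x_1)h(x_1)\le1$. By
Lemma~\ref{wkb},
\[
e^{N(A(x_1)-\tau)}\le e^{o(N)}\big(e^{-2NI(x_1)}+\delta_N+e^{-NB(x_1)}\big).
\]
Since $B(x_1)\le2I(x_1)$, this implies that $\tau\ge T(x_1)$. The
contradiction proves (\ref{notsmall}).

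Finally, suppose that $u(x)\le1-\eta$ along a subsequence, for some
$\eta>0$. Then $1-\psi(u)\ge\eta$ on $[x,x_1]$. The function
$\sigma=-u'/(Nu)\ge0$ satisfies
\[
\sigma'=N\big(\sigma^2-s'\sigma+\beta b_0(1-\psi(u))\big).
\]
Thus there is $c=c(\eta)>0$ such that $\sigma'\ge cN$ at all the points
of $[x,x_1]$ where $\sigma\le c$. Consequently $\sigma\ge c$ on
$[x+1/N,x_1]$, and $u(x_1)\le e^{c-cN(x_1-x)}$. This contradicts
(\ref{notsmall}), and so $u(x)\to1$. \qed

\begin{theorem}\label{t3}
Let $\beta$ satisfy (\ref{tune}), and let the process start at
$x\in(0,x_*)$. Then $V$ is finite almost surely and
\[
\lim_{N\to\infty}\frac{\ln V}N=A(x)+\min(\kappa,B(x))
\]
in probability, where $A$ and $B$ are given by (\ref{AB}).
\end{theorem}
\proof Since $\beta\le\beta_{\rm cr}$, the volume is finite, and
$\mathrm{E}_x\exp(-e^{-N\tau}V)=1-u(x)$ by (\ref{rep}). By
Lemma~\ref{thr}, $e^{-N\tau}V$ tends in probability to zero if
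$\tau>T(x)$, and to infinity if $0<\tau<T(x)$. \qed

\medskip
We return to inflation. If $b_0=3s$, then, after the substitution
$\phi=\sqrt{\beta N}\,x$ and a constant time change, our process is the
model (\ref{phys}) with the potential
\begin{equation}\label{pot}
\mathcal{U}(\phi)=\frac{24\pi^2}{N\,s(\phi/\sqrt{\beta N})} .
\end{equation}
This potential is smooth and strictly decreasing, and the slow-roll
parameters $(\mathcal{U}'/\mathcal{U})^2$ and
$\mathcal{U}''/\mathcal{U}$ are $O(1/N)$.

\begin{theorem}\label{t4}
Let $\kappa\in(0,1/3]$ and $0<\theta<(1+\kappa)/2$. There are $\ell$,
$s$ and $x$ as above, with $b_0=3s$ and $S_\Gamma=N$, such that
\[
\lim_{N\to\infty}\mathrm{P}_x\big(e^{\theta S_\Gamma}\le V<\infty\big)=1
\]
uniformly in $\beta\in[\beta_{\rm cr}-e^{-\kappa N},\beta_{\rm cr}]$. In
particular, (\ref{conj}) is false for potentials of the form
(\ref{pot}), and the exponent $2/3$ in Theorem~\ref{t1} cannot be
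decreased.
\end{theorem}
\proof Choose $\varepsilon>0$ such that
$\theta<(1-4\varepsilon)(1+\kappa)/2$. Let $\widehat\Omega$ be a smooth
function on $[\varepsilon,1]$ that equals $1/(1-\kappa^2)$ on
$[2\varepsilon,1-2\varepsilon]$, equals $1$ at $1-\varepsilon$, and is
greater than $1$ elsewhere. Define $s$, $\ell$ and $x$ by
\[
s'=\sqrt{12\,s\,\widehat\Omega(s)},\qquad s(0)=\varepsilon,\qquad
s(\ell)=1,\qquad s(x)=2\varepsilon .
\]
Then $\Omega=\widehat\Omega(s)$ and $s(x_*)=1-\varepsilon$. On the set
where $2\varepsilon\le s\le1-2\varepsilon$ we have $1-2\gamma=\kappa$ and
$\gamma=(1-\kappa)/2\ge\kappa$. Elsewhere $\gamma$ and $1-2\gamma$ are
non-negative. By (\ref{AB}),
\[
A(x)\ge(1-4\varepsilon)(1-\kappa)/2,\qquad B(x)\ge(1-4\varepsilon)\kappa ,
\]
so that $T(x)>\theta$. By Lemma~\ref{thr},
$\mathrm{E}_x\exp(-e^{-N\theta}V)\to0$ for
$\beta=\beta_{\rm cr}-e^{-\kappa N}$. By Lemma~\ref{comp}, this
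expectation is non-increasing in $\beta$, which gives the uniform
convergence. For the last statement, take $\kappa=1/3$. \qed

\medskip\noindent
{\bf Remark 1.} The quantity $e^{NA(x)}$ is the WKB value of the mean
volume obtained in \cite{LP}, formula (4.4). It obeys the conjectured
bound, since $\gamma\le1/2$. The violation comes from the additional
term $\min(\kappa,B(x))$ in Theorem~\ref{t3}. It requires tuning one
parameter with exponential accuracy, and Theorem~\ref{t2} shows that
such tuning is unavoidable.

\medskip\noindent
{\bf Remark 2.} In the extremal case $\kappa=1/3$, we have $\Omega=9/8$
over most of the range of the entropy. For constant coefficients this
is the value at which the variance of $V$ becomes infinite
\cite{CDNSZ}, \cite{DSV1}. The same threshold separates semi-pushed
from fully pushed fronts in \cite{BHK}.

\section{Appendix}

This appendix contains the proofs of the two lemmas of
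Section~\ref{slin}.

\medskip\noindent
{\it Proof of Lemma~\ref{loc}.} Let $\varphi\ge0$ be a Lipschitz
function on $\overline D$. The function
$\varphi\min(v_+/\varepsilon,1)$ vanishes on $\Gamma$ and outside
$\{v>0\}$. We multiply the differential inequality by this function,
integrate by parts, discard the non-negative term containing
$|\nabla v|^2$, and let $\varepsilon\downarrow0$. This gives
\[
\int_D\nabla v_+\cdot\nabla\varphi\,d\mu\le
\int_D(2\Lambda^2v_++f)\varphi\,d\mu .
\]
Thus $v_+$ is a weak subsolution with the Neumann condition on the whole
of $\partial D$. Divide by $e^{S(x)}$ and pass to the variable
$\xi=\Lambda(y-x)$. On $\{|\xi|<1\}$ we get an inequality in divergence
form whose ellipticity constants and zero order coefficient are bounded
in terms of $D$ only, and whose free term is at most
$C\Lambda^{-2}\sup_{D_x}f$. If $x$ is within distance $c/\Lambda$ of
$\partial D$, we flatten the boundary and extend $v_+$ by even
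reflection. This preserves the inequality and the bounds, with different
constants. The statement now follows from the local maximum principle
(\cite{GT}, Theorem 8.17). According to it, the supremum of a
subsolution over a ball is bounded by a constant times the sum of the
$L^p$ norm of its positive part over the doubled ball and the supremum
norm of the free term. The last assertion of the lemma holds because
$|S-S(x)|\le C$ on $D_x$. \qed

\medskip\noindent
{\it Proof of Lemma~\ref{logh}.} Assume that $\max h=1$, and let
$\rho(x)={\rm dist}(x,\partial D)$. Lemma~\ref{loc}, applied at a
maximum point of $h$, gives $\int_Dh^2dx\ge c\Lambda^{-d}$. Since
$h\le1$ and $|\{\rho<t\}|\le Ct$, there is a point $y\in D$ such that
\[
\rho(y)\ge c\Lambda^{-d},\qquad h(y)^2\ge c\Lambda^{-d}.
\]
Rescale the ball of radius $\min(\rho(x),1/\Lambda)$ centered at $x$ to
unit size. The equation for $h$ then has bounded coefficients, and the
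Harnack inequality and the interior gradient estimate (\cite{GT},
Theorems 8.20 and 8.32) give
\[
|\nabla\ln h(x)|\le C(\Lambda+1/\rho(x)).
\]
Join $x$ to $y$ by a path of bounded length that follows the inward
normals from $x$ and $y$ while they are close to $\partial D$, and
otherwise stays at a distance of at least $c$ from $\partial D$.
Integration along this path yields
\[
\ln\frac1{h(x)}\le\ln\frac1{h(y)}+C(\Lambda+|\ln\rho(x)|+|\ln\rho(y)|)
\le C(\Lambda+|\ln\rho(x)|).
\]
The lemma follows, since $\ln\rho$ is integrable over $D$. \qed

\end{document}
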